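# QUOTIENT SINGULARITIES, BINARY FORMS AND VARIATION OF GIT

Claude

*Autonomous unpublished manuscript*

Let $G\subset SL(V)$ be a finite group. The singularity $V/G$ has crepant resolutions of two kinds: the orbifold $[V/G]$ and, in good cases, smooth varieties, such as the minimal resolution of a Kleinian singularity. The McKay correspondence compares them, and in dimensions 2 and 3 it is an equivalence of derived categories [10], [5]. For abelian $G$ toric geometry exhibits both sides as GIT quotients of one affine variety, see e.g. [1]. For non-abelian $G$ the usual quiver constructions cannot do this, since the automorphism group of a module is connected.

Abdelgadir and Segal [3] asked whether such a presentation always exists. Following the Tannakian proposal of [2], they found one for the quaternion group, of type $D_4$. They left open the other groups of types $D$ and $E$, general quotient singularities, and the Hilbert scheme of three points in the plane. They also pointed out that their variety is not a complete intersection, so that it was unclear whether even the case $D_4$ comes from a gauged linear sigma model.

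We show that the presentation always exists. Theorem 1.4 treats all types $D$ and $E$ by one system of explicit equations, a degeneration of Klein's identities between binary forms. All generic quotients of this system are crepant. For $D_4$, Theorem 2.1 gives a Calabi–Yau gauged linear sigma model with a cubic superpotential. We do not know whether there is such a model for the other non-abelian groups.

The rest of the paper concerns arbitrary dimension. Theorem 3.1 uses a space of algebra structures to join $[V/G]$ to the $G$-Hilbert scheme, and the orbifold symmetric powers of $V$ to its Hilbert schemes of points. It follows that the equivalences of [10] and [5] are window equivalences. Finally, by Theorem 4.1, the orbifold and all projective crepant resolutions of any $V/G$ are quotients of a single affine variety.

## § 1. Kleinian singularities.

**1.1.** We work over $\mathbf C$ and write characters additively. Let a reductive group $\Gamma$ act on an affine scheme $Z$ of finite type. A function $h$ has *weight* $\theta$ if $h(\gamma z)=\theta(\gamma)h(z)$. As in [11], the semistable locus $Z^\theta$ is the union of the open sets $\{h\ne0\}$ for $h$ of weight $n\theta$, $n>0$. We call the stack $[Z^\theta/\Gamma]$ a *phase* of $Z$. The definition gives at once:

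(1.1.1) If $\lambda$ is a one-parameter subgroup, $\lim_{\tau\to0}\lambda(\tau)z$ exists and $\langle\theta,\lambda\rangle<0$, then $z\notin Z^\theta$.

**1.2.** In this section $V=\mathbf C^2$, the group $G\subset SL_2$ is non-abelian of order $2N$, and $X=V/G$. The group $G/\{\pm1\}$ has three non-free orbits in $\mathbf P^1$. Their stabilizers are cyclic, of orders
$$(p_1,p_2,p_3)=(2,2,n),\ (2,3,3),\ (2,3,4)\ \text{ or }\ (2,3,5).$$
The orbits have $d_k=N/p_k\ge2$ elements, and $d_1+d_2+d_3=N+2$. Let $\varphi_k$ be a binary form of degree $d_k$ vanishing on the $k$th orbit. The letters $(i,j,k)$ always denote a cyclic permutation of $(1,2,3)$.

We write $J(F,F')$ for the Jacobian determinant of two binary forms and $H(F)$ for the Hessian determinant. If $F,F'$ have degrees $a,b$, and $u(z)=F(1,z)$, $w(z)=F'(1,z)$, then Euler's formula gives
$$J(F,F')(1,z)=a\,uw'-b\,wu',\qquad H(F)(1,z)=(a-1)\bigl(a\,uu''-(a-1)u'^2\bigr).\tag{1.2.1}$$
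Put $c_k=(d_k-1)^2p_ip_j/(d_id_j)$. The following identities are classical [12].

**Lemma.** *The forms $\varphi_k$ can be scaled so that*
$$\sum_k\varphi_k^{p_k}=0,\qquad J(\varphi_i,\varphi_j)=p_k\varphi_k^{p_k-1},\qquad H(\varphi_k)=c_k\,\varphi_i^{p_i-2}\varphi_j^{p_j-2}.$$

*Proof:* The forms $\varphi_k^{p_k}$ define three fibers of the quotient map $\mathbf P^1\to\mathbf P^1$, so we can arrange the first identity. Taking its Jacobian with each $\varphi_i$ shows that the ratio $J(\varphi_i,\varphi_j)/(p_k\varphi_k^{p_k-1})$ does not depend on $k$. This ratio has degree 0, and the $\varphi_k$ are pairwise coprime, so it is a nonzero constant. Replacing each $\varphi_k$ by $a^{d_k}\varphi_k$ multiplies it by $a^2$, so we can make it 1.

Place a point of the $i$th orbit at $z=0$, with its stabilizer acting by rotations. Then $\varphi_k(1,z)$ is a polynomial in $z^{p_i}$, and $H(\varphi_k)$ vanishes there to order at least $p_i-2$. The same holds for $j$. Hence $\varphi_i^{p_i-2}\varphi_j^{p_j-2}$ divides $H(\varphi_k)$, and both have degree $2d_k-4$. Evaluating (1.2.1) at a zero of $\varphi_k$, and using the formulas for $J(\varphi_j,\varphi_k)$ and $J(\varphi_k,\varphi_i)$, gives the constant $c_k$. $\square$

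**1.3.** Let $Y\to X$ be the minimal resolution. Its exceptional curves $E_v$ are indexed by the set $D$ of vertices of the Dynkin diagram. There is a central vertex $0$ and there are three arms. The $k$th arm has vertices $(k,1),\dots,(k,p_k-1)$, numbered from the center outwards. Let $r=|D|$ and let $T=(\mathbf C^*)^D$, with basic characters $t_v$. Put
$$\chi_v=-2t_v+\sum_{w\text{ adjacent to }v}t_w,\qquad \ell_k=t_{(k,p_k-1)},\qquad \delta=\ell_1+\ell_2+\ell_3-t_0=-\sum_v\chi_v .$$
Take variables $e_v$ of weight $\chi_v$ and $f_k$ of weight $\ell_k$. The monomial
$$m_k=e_{(k,1)}\,e_{(k,2)}^2\cdots e_{(k,p_k-1)}^{p_k-1}$$
has weight $t_0-p_k\ell_k$. So $T$ acts on the hypersurface
$$B=\{m_1f_1^{p_1}+m_2f_2^{p_2}+m_3f_3^{p_3}=0\}\subset\mathbf C^{r+3}.$$
Identify the characters of $T$ with $\mathrm{Pic}\,Y$, so that $t_v$ has degree 1 on $E_v$ and degree 0 on the other exceptional curves.

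**Theorem [7], [6].** *The graded ring $\mathcal O(B)$ is the Cox ring $\bigoplus_{L\in\mathrm{Pic}\,Y}H^0(Y,L)$, and $e_v$ is the canonical section of $\mathcal O(E_v)$.* $\square$

In particular $B$ is integral. For $I\subset D$, let $C_I$ be the open cone spanned by the $\chi_v$, $v\in I$, and the $t_v$, $v\notin I$. By the Zariski decomposition these $2^r$ cones are disjoint, and their closures cover $\mathrm{Pic}\,Y\otimes\mathbf R$. Let $Y_I$ be the crepant partial resolution obtained from $Y$ by contracting the $E_v$, $v\in I$. A class $\theta\in C_I$ is the pullback of an ample $\mathbf Q$-divisor on $Y_I$ plus an effective $\mathbf Q$-divisor contracted in $Y_I$. This has three consequences:

* For $\theta\in C_I$, the GIT quotient of $B$ is $Y_I$.
* For $\theta\in C_\emptyset$, the map $B^\theta\to Y$ is a $T$-torsor.
* For $\theta\in C_D$, we have $B^\theta=\{\prod e_v\neq0\}$.

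**1.4.** Let $Z$ be the affine scheme of all $(F_1,F_2,F_3,e,x)$, where $F_k$ is a binary form of degree $d_k$, $e\in\mathbf C^D$ and $x\in V$, such that
$$J(F_i,F_j)=p_k\,m_k\,F_k^{p_k-1},\tag{1.4.1}$$
$$H(F_k)=c_k\,m_im_j\,F_i^{p_i-2}F_j^{p_j-2},\tag{1.4.2}$$
$$\mathrm{Res}(F_1,F_2)=\mathrm{Res}(\varphi_1,\varphi_2)\;m_1^{(d_1-1)d_2/p_1}\,m_2^{(d_2-1)d_1/p_2}\,m_3^{d_1d_2/p_3}.\tag{1.4.3}$$
The first two lines are equalities of forms, imposed for $k=1,2,3$. The symbol Res denotes the resultant. The exponents in (1.4.3) are positive integers in each of the four cases of 1.2. The vector $x$ does not occur in the equations.

The group
$$\Gamma=\{(g,t)\in GL(V)\times T:\ \det g=\delta(t)\}\simeq GL_2\times(\mathbf C^*)^{r-1}$$
is an extension of $T$ by $SL_2$ and has the same characters as $T$. It acts by
$$F_k\mapsto\ell_k(t)\,F_k\circ g^{-1},\qquad e_v\mapsto\chi_v(t)e_v,\qquad x\mapsto gx.$$
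This action preserves $Z$. Indeed, apart from the substitution $g^{-1}$, both sides of the three equations are multiplied by the respective characters
$$t_0-\ell_k,\qquad 2(t_0-\ell_i-\ell_j),\qquad d_2\ell_1+d_1\ell_2-d_1d_2\delta.$$
For $D_4$, equations (1.4.1) and (1.4.2) are, up to normalization, a variant of those of [3] with the variable $\beta$ set equal to 1.

**Theorem.** *(a) For $\theta\in C_\emptyset$ the phase $[Z^\theta/\Gamma]$ is the minimal resolution $Y$.*

*(b) For $\theta\in C_D$ it is the orbifold $[V/G]$.*

*(c) For $\theta\in C_I$, $I\ne D$, it is $[B^\theta/T]$. Thus for every $I\subset D$ the GIT quotient of $Z$ in the chamber $C_I$ is the crepant partial resolution $Y_I$.*

Euler's formula gives $\sum_kd_kF_kJ(F_i,F_j)=0$. So (1.4.1) implies $\sum_k m_kF_k^{p_k}=0$, and there is an equivariant morphism
$$\pi:Z\to B,\qquad f_k=F_k(x).$$
The proof consists of three lemmas about $\pi$.

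**1.5. Lemma.** *For every $\theta$ we have $Z^\theta=\pi^{-1}(B^\theta)$.*

*Proof:* We first show that $\mathcal O(Z)^{SL_2}$ is finite over $\mathcal O(B)$. Take the rational one-parameter subgroup of $\Gamma$ which is scalar on $V$ and pairs to 1 with every $\chi_v$. Put $\nu=\sum_k(p_k-1)/2$. This subgroup acts on $F_k$ with weight $(d_k\nu-p_k+1)/2$, which is positive because $d_k\ge2$. Use these weights for $F$ and $e$, and give $x$ degree 1. This defines an $SL_2$-invariant positive grading of $\mathcal O(Z)$, in which the $e_v$ and $F_k(x)$ are homogeneous.

Consider a point with $e=0$ and all $F_k(x)=0$. By (1.4.2) each $F_k$ has zero Hessian, so it is a power of a linear form. By (1.4.1) the nonzero $F_k$ are multiples of powers of one linear form, and this form vanishes at $x$. Hence a one-parameter subgroup of $SL_2$ contracts $(F,x)$ to 0. This is also true if all the $F_k$ are zero.

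Thus every invariant of positive degree vanishes on $\pi^{-1}(0)$. By the Nullstellensatz and the Reynolds operator, it has a power in the ideal of $\mathcal O(Z)^{SL_2}$ generated by the $e_v$ and $F_k(x)$. The graded Nakayama lemma gives the finiteness.

Now let $h\in\mathcal O(Z)$ have weight $n\theta$. It satisfies an equation $h^q+b_1h^{q-1}+\dots+b_q=0$, with $b_a\in\mathcal O(B)$ of weight $an\theta$. If $h(z)\ne0$, then some $b_a(\pi(z))\ne0$. So $Z^\theta\subset\pi^{-1}(B^\theta)$. The other inclusion is clear. $\square$

**1.6. Lemma.** *Over $B_k=\{f_k\ne0\}\subset B$ the morphism $\pi$ is a trivial $SL_2$-torsor.*

*Proof:* On $\pi^{-1}(B_k)$ put
$$y=\frac{(-\partial_2F_k(x),\ \partial_1F_k(x))}{d_kF_k(x)}.$$
Then $\det(x,y)=1$, so $(x,y)$ is an equivariant map to $SL_2$. Therefore $\pi^{-1}(B_k)\simeq SL_2\times S$, where $S$ is the fiber over the identity. Write $u_l(z)=F_l(1,z)$. On $S$ we have $u_l(0)=f_l$ for all $l$, and $u_k'(0)=0$. By (1.2.1), the equations of $Z$ include
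$$d_ku_ku_i'=d_iu_iu_k'+p_jm_ju_j^{p_j-1},\qquad d_ku_ku_j'=d_ju_ju_k'-p_im_iu_i^{p_i-1},$$
$$d_k(d_k-1)\,u_ku_k''=(d_k-1)^2u_k'^2+c_km_im_ju_i^{p_i-2}u_j^{p_j-2}.$$
Suppose that the coefficients of $u_i,u_j$ up to order $n$, and those of $u_k$ up to order $n+1$, lie in the image of $\mathcal O(B_k)\to\mathcal O(S)$. This is true for $n=0$. Since $u_k(0)$ is invertible, comparing the coefficients of $z^n$ in the three equations proves it for $n+1$. Hence $S\to B_k$ is a closed embedding.

The map $(\varphi_1,\varphi_2,\varphi_3)$ from $V$ to the irreducible surface $\{\sum f_k^{p_k}=0\}$ is finite, hence surjective. By Lemma 1.2 the points $(\varphi,e=1,x)$ lie in $Z$. So the image of $\pi$ contains $B\cap\{e=1\}$. The map $(\chi_v):T\to(\mathbf C^*)^D$ is an isogeny, so by equivariance the image contains the dense open set $\{\prod e_v\ne0\}$. Since $B_k$ is integral, $S=B_k$. $\square$

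**1.7. Lemma.** *Let $Z^\circ=\{\prod e_v\ne0\}\subset Z$. Then $[Z^\circ/\Gamma]\simeq[V/G]$.*

*Proof:* Let $A\subset T$ be the common kernel of the $\chi_v$. The character $\delta$ is trivial on $A$. Hence
$$[Z^\circ/\Gamma]=[(Q\times V)/(SL_2\times A)],$$
where $Q$ is the scheme of solutions $F$ of the equations with $e=1$.

By (1.4.3) the form $F_1$ is nonzero at every point of $Q$. So the open set $\{F_1(x)\ne0\}\subset Q\times V$ maps smoothly onto $Q$. By Lemma 1.6 this open set is an $SL_2$-torsor over the smooth surface $\{\sum f_k^{p_k}=0,\ f_1\ne0\}$, and each fiber contains a point $(\varphi,x)$. Therefore $Q$ is smooth and is the $SL_2$-orbit of $\varphi$. Our stack is thus $[V/\tilde G]$, where
$$\tilde G=\{(g,t)\in SL_2\times A:\ \varphi_k\circ g=\ell_k(t)\varphi_k\text{ for all }k\}.$$

It remains to show that $\tilde G$ projects isomorphically onto $G$. For $t\in A$, the equations $\chi_v(t)=1$ along the arms give
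$$t_{(k,a)}=\ell_k(t)^{p_k-a},\qquad t_0=\ell_k(t)^{p_k}.\tag{1.7.1}$$
So the projection is injective. Its image preserves the rational function $\varphi_1^{p_1}/\varphi_2^{p_2}$ of degree $N$, and hence has order at most $2N$.

Conversely, let $g\in G$ and write $\varphi_k\circ g=\lambda_k\varphi_k$. The Jacobian identities of Lemma 1.2 give $\lambda_k^{p_k}=\lambda_1\lambda_2\lambda_3$ for every $k$. Hence (1.7.1) with $\ell_k(t)=\lambda_k$ defines an element $t\in T$. It is killed by the $\chi_v$ on the arms, and $\chi_0(t)=t_0^{-2}\prod_k\lambda_k^{p_k-1}=1$. So $(g,t)\in\tilde G$. $\square$

**1.8.** *Proof of Theorem 1.4:* Part (b) follows from 1.3 and Lemmas 1.5 and 1.7.

Let $\theta\in C_I$ with $I\ne D$. The inverse of the Cartan matrix has positive entries, so each $t_v$ is a combination of all the $\chi_w$ with negative coefficients. Thus for $w\notin I$ the coefficient of $\chi_w$ in $\theta$ is negative, and no monomial in the $e_v$ has weight $n\theta$ with $n>0$. It follows that $B^\theta\subset B_1\cup B_2\cup B_3$. By Lemmas 1.5 and 1.6 the map $Z^\theta\to B^\theta$ is an $SL_2$-torsor. This proves (c), and (a) is the case $I=\emptyset$. $\square$

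## § 2. A linear sigma model of type $D_4$.

**2.1.** A gauged linear sigma model [17] consists of a representation $U$ of a reductive group and an invariant polynomial $W$ on $U$. Its phase for a character $\theta$ is the quotient stack of the critical scheme of $W$ in $U^\theta$. The model is Calabi–Yau if the character $\det U$ is trivial.

Let $G$ be the quaternion group, and keep the notation of §1. Now $p_k=d_k=2$, the vertices are $0,1,2,3$, and
$$\chi_0=t_1+t_2+t_3-2t_0,\qquad \chi_k=t_0-2t_k.$$
Equations (1.4.1) and (1.4.2) read
$$J(F_i,F_j)=2e_kF_k,\qquad H(F_k)=e_ie_j.\tag{2.1.1}$$
Let $\langle\ ,\ \rangle$ be the symmetric form on $S^2V^*$ with $\langle F,F\rangle=H(F)$. Up to a nonzero scalar, $J$ is the vector product for this form. Put
$$U=(S^2V^*)^3\oplus V\oplus\mathbf C\oplus\mathbf C^3,$$
with coordinates $(F,x,e_0,s)$. The group $\Gamma\simeq GL_2\times(\mathbf C^*)^3$ acts on $F,x,e_0$ as before, and on $s_k$ with weight $t_k+\chi_0$. Since $\langle F_i,F_j\rangle$ has weight $t_i+t_j-2\delta=-(t_k+\chi_0)$, the cubic
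$$W=s_1\langle F_2,F_3\rangle+s_2\langle F_3,F_1\rangle+s_3\langle F_1,F_2\rangle$$
is invariant. Scaling $s$ provides an R-symmetry. Let $C'\subset C_D$ be the open cone spanned by $\chi_0$ and the three characters $\chi_i+\chi_j$.

**Theorem.** *The model $(U,\Gamma,W)$ is Calabi–Yau. Its phase is the minimal resolution $Y$ for $\theta\in C_\emptyset$, and the orbifold $[V/G]$ for $\theta\in C'$.*

Let $U_*\subset U$ and $Z_*\subset Z$ be the open sets where none of the three forms is zero. Let $\iota:Z\to U$ be the equivariant map which forgets $e_1,e_2,e_3$ and sets $s=0$.

**2.2. Lemma.** *The map $\iota$ identifies $Z_*$ with the critical scheme of $W$ in $U_*$.*

*Proof:* The critical scheme is given by $\langle F_i,F_j\rangle=0$ and $s_iF_j+s_jF_i=0$. On $U_*$ the latter linear equations in $s$ have rank 3. Indeed, if one $s_k$ vanishes then all do, and otherwise the three nonzero vectors $F_k/s_k$ would be pairwise opposite. So the critical scheme in $U_*$ is the smooth complete intersection
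$$K=\{s=0,\ \langle F_i,F_j\rangle=0\}\cap U_* .$$
The triples $F$ occurring in $K$ form a variety of pure dimension 6.

If such a triple is linearly dependent, then two of its members are isotropic. Being orthogonal, they are proportional. Such triples form a set of dimension 5, so the independent triples are dense. An independent triple is an orthogonal basis, hence a $\Gamma$-translate of $\varphi$.

At every point of $K$ the form $J(F_i,F_j)$ is a multiple of $F_k$. Therefore the first equation of (2.1.1) defines regular functions $e_k$ on $K$. With these functions the equations of $Z$ hold on the dense set of independent triples, hence on $K$. We get a morphism $K\to Z_*$.

On the other hand, Lemma 1.6 shows that $\{F_1(x)\ne0\}\subset Z$ is integral. As $x$ is a free variable, $Z_*$ is integral too. On its dense open set $\{e_1e_2e_3\ne0\}$ the forms are pairwise orthogonal by (2.1.1). So $\iota$ maps $Z_*$ to $K$, and the two morphisms are mutually inverse. $\square$

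**2.3.** *Proof of Theorem 2.1:* The character $\det U$ equals
$$\sum_k(3t_k-3\delta)+\delta+\chi_0+\sum_k(t_k+\chi_0)=0.$$
By Lemma 2.2 and Theorem 1.4, it is enough to prove that $U^\theta\subset U_*$ and $Z^\theta=\iota^{-1}(U^\theta)$ for $\theta$ in either cone.

Consider the one-parameter subgroups
$$\lambda_+:\ g=1,\ \ t_0=t_k=\tau^{-1},\ \ t_i=t_j=1;\qquad\lambda_-:\ g=\tau,\ \ t_0=t_i=t_j=\tau^2,\ \ t_k=1.$$
Both act with nonnegative weights on the subspace $\{F_k=0\}$ of $U$. The first pairs negatively with $C_\emptyset$, and the second pairs negatively with $C'$. So $U^\theta\subset U_*$ by (1.1.1).

The inclusion $\iota^{-1}(U^\theta)\subset Z^\theta$ is clear. Conversely, let $z\in Z^\theta$. If $\theta\in C'$, then a monomial in $e_0$ and the $H(F_k)$ has weight $n\theta$ with $n>0$. It is nonzero at $z$, because $Z^\theta=Z^\circ$.

If $\theta\in C_\emptyset$, then by Lemma 1.5 some monomial $h=e_0^{a_0}\prod_k e_k^{a_k}F_k(x)^{b_k}$ of weight $n\theta$ is nonzero at $z$. Its weight gives
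$$a_1+a_2+a_3>2a_0,\qquad b_k>2a_k-a_0.$$
Assume $a_1\ge a_2,a_3$ and put $c=\max(0,a_1-a_2-a_3)$. Then $c\le b_1$. After dividing $h$ by $(e_1F_1(x))^c$, the exponents of $e_1,e_2,e_3$ satisfy the triangle inequalities. So $h^2$ is a monomial in $e_0$, the $F_k(x)$, the product $e_1F_1(x)$, and the products $e_ie_j$. By (2.1.1), each of these is the pullback of a function on $U$ of the same weight. Hence $\iota(z)\in U^\theta$. $\square$

## § 3. Hilbert schemes and derived categories.

**3.1.** Now let $G$ be any finite group, $V$ any representation of $G$, and $n\ge1$. Put $R=\mathbf C[G]^{\oplus n}$ and $\Gamma=\mathrm{Aut}_G(R)$, a product of general linear groups. Let $Z$ be the affine scheme of triples $(\mu,u,x)$, where

* $\mu:R\otimes R\to R$ is a $G$-equivariant commutative associative multiplication with unit $u\in R^G$;
* $x:V^*\to R$ is a $G$-equivariant linear map.

The group $\Gamma$ acts by transport of structure. The stack $[Z/\Gamma]$ classifies finite flat $G$-schemes $\xi\to S$ with fibers satisfying $H^0(\mathcal O)\simeq R$, together with an equivariant map $\xi\to V$. Without the map to $V$, such stacks were studied by Poonen [13] for trivial $G$ and by Tonini [14] for $n=1$.

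Let $\mathrm{Hilb}^R(V)$ be the Hilbert scheme of $G$-invariant subschemes $\xi\subset V$ with $H^0(\mathcal O_\xi)\simeq R$. Write $Z^+$ and $Z^-$ for the semistable loci of the determinant character of $R$ and of its inverse.

**Theorem.** *We have $[Z^+/\Gamma]\simeq\mathrm{Hilb}^R(V)$ and $[Z^-/\Gamma]\simeq[V^n/(G^n\rtimes S_n)]$.*

*Proof:* Let $R'\subset R$ be the image of the algebra map $\mathbf C[V]\to R$ defined by $x$. If $R'=R$, choose monomials whose images form a basis. The determinant of these images is a function on $Z$ of weight $\det$ which is nonzero at our point.

If $R'\ne R$, let $\lambda(\tau)$ act by 1 on $R'$ and by $\tau^{-1}$ on a $G$-invariant complement. Since $R'$ is a subalgebra containing $u$ and the image of $x$, the limit exists, and (1.1.1) applies. Thus $Z^+$ is the open set where $\xi\to V$ is a closed embedding. This proves the first assertion.

The discriminant of the trace form has weight $-2\det$, so $Z^-$ contains all points with reduced $(R,\mu)$. If $(R,\mu)$ is not reduced, the last nonzero power $I$ of its nilradical is a $G$-invariant ideal with $I^2=0$. Let $\lambda(\tau)$ act by $\tau$ on $I$ and by 1 on an invariant complement. Again the limit exists and (1.1.1) applies. So $Z^-$ is the open set where $\xi\to S$ is étale.

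A $G$-set with permutation representation $R$ is free and has $n$ orbits. Hence an étale $\xi$ is, locally in the étale topology, the constant $G$-set $G\times\{1,\dots,n\}$. The automorphism group of this $G$-set is $G^n\rtimes S_n$, and its equivariant maps to $V$ form $V^n$. This proves the second assertion. $\square$

**Examples.** (1) For $n=1$ the two phases are $G\text{-Hilb}(V)$ and $[V/G]$. The former is a crepant resolution when $G\subset SL(V)$ and $\dim V\le3$, see [5].

(2) For trivial $G$ and $V=\mathbf C^2$ they are $\mathrm{Hilb}^n(\mathbf C^2)$ and $[\mathbf C^{2n}/S_n]$. The case $n=3$ is the one proposed in [3].

(3) For $G\subset SL_2$ and any $n$ we get the resolutions of wreath product singularities considered in [16].

**3.2.** In the theory of windows [8], two phases are compared through a subcategory on the ambient stack which restricts to an equivalence with each of them. Let $n=1$, $G\subset SL(V)$ and $\dim V\le3$. Put $Y=G\text{-Hilb}(V)$ and $\Lambda=\mathbf C[V]\rtimes G$.

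We use the theorems of Kapranov–Vasserot [10] and Bridgeland–King–Reid [5] in the following form. The scheme $Y$ is smooth and irreducible. The McKay functor $D^b([V/G])\to D^b(Y)$ is an equivalence, and it takes $\mathcal O_V\otimes\mathbf C[G]$ to the tautological bundle, compatibly with the actions of $\Lambda$.

Both $Z^+$ and $Z^-$ are then smooth and irreducible, and they meet along the free orbits. So both lie in the reduced closure $Z_0$ of $Z^-$. Let $\mathcal R$ be the vector bundle on $[Z_0/\Gamma]$ given by the representation $R$, and let $\mathcal W$ be the thick subcategory of perfect complexes which it generates.

**Proposition.** *The restriction functors $D^b([V/G])\leftarrow\mathcal W\to D^b(Y)$ are equivalences, and they induce the McKay equivalence.*

*Proof:* The algebra $\Lambda$ acts on $\mathcal R$, through $x$, $\mu$ and the action of $G$. Consider the maps
$$\Lambda\to\mathrm{End}(\mathcal R)\to\mathrm{End}(\mathcal R|_{[V/G]}).$$
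Their composition is an isomorphism. The second map is injective because $Z^-$ is dense in $Z_0$. So $\mathrm{End}(\mathcal R)=\Lambda$. The higher self-extensions of $\mathcal R$ vanish because $Z_0$ is affine and $\Gamma$ is reductive.

The restriction of $\mathcal R$ to either phase is a generator with endomorphism algebra $\Lambda$ and no higher self-extensions. So both restrictions are equivalences. The resulting functor and the McKay functor agree on complexes of projective $\Lambda$-modules, hence are isomorphic. $\square$

## § 4. Arbitrary resolutions.

**4.1.** Let $X$ be a normal affine variety of dimension $d$. By a *model* of $X$ we mean a variety $Y$ with quotient singularities together with a projective birational morphism $Y\to X$. Its canonical orbifold $\mathcal Y$ is the smooth Deligne–Mumford stack with coarse space $Y$ which agrees with $Y$ over the smooth locus [15]. The construction below combines multi-section rings, as used by Hu and Keel [9], with the bundle of tangent frames.

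**Theorem.** *Let $Y_1,\dots,Y_q$ be models of $X$. There is an affine variety $Z$ with an action of $\Gamma=GL_d\times(\mathbf C^*)^q$ which has $\mathcal Y_1,\dots,\mathcal Y_q$ among its phases.*

*Proof:* Let $K=\mathbf C(X)$. Let $\mathcal D$ be the set of prime divisors of all the $Y_b$, regarded as valuations of $K$. All but finitely many of them are divisors of $X$, and these occur on every $Y_b$.

Choose an ample Cartier divisor $H_a$ on $Y_a$. For $v\in\mathcal D$, let $v(H_a)$ be the value of $v$ on a local equation of $H_a$ at the center of $v$. Put $n_{a,v}=v(H_a)$ if $v$ is a divisor on $Y_a$, and $n_{a,v}=v(H_a)+1$ otherwise. The Weil divisor $H_{ab}=\sum_{v\subset Y_b}n_{a,v}\,v$ defines a line bundle on $\mathcal Y_b$, and $H_{aa}=H_a$.

Let $P_b\to\mathcal Y_b$ be the fiber product of the bundle of tangent frames and the $\mathbf C^*$-torsors
$$\mathrm{Spec}\bigoplus_{m\in\mathbf Z}\mathcal O(mH_{ab})\,z_a^m,\qquad a=1,\dots,q.$$
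This is a $\Gamma$-torsor. Let $\theta_a$ be the weight of $z_a$. The stabilizers of $\mathcal Y_b$ act freely on tangent frames. Hence $P_b$ is a smooth variety, affine over $Y_b$.

All the $P_b$ have the same generic fiber $P_K$. If $v$ is a divisor on $Y_b$, the restriction of $P_b$ to $\mathrm{Spec}\,\mathcal O_v$ does not depend on $b$. Its closed fiber defines a valuation $\tilde v$ of the function field of $P_K$, with $\tilde v(z_a)=n_{a,v}$. By normality,
$$\mathcal O(P_b)=\{h\in\mathcal O(P_K):\ \tilde v(h)\ge0\text{ for all }v\subset Y_b\}.$$
Put $\mathcal A=\bigcap_b\mathcal O(P_b)$.

Consider the finitely generated algebra $S_a=\bigoplus_{m\ge0}H^0(Y_a,mH_a)z_a^m$. It is spanned by the functions on $P_a$ of weights $m\theta_a$, $m\ge0$. Let $\sigma\in S_a$ be homogeneous of positive degree. By the choice of $n_{a,v}$, we have $\tilde v(\sigma)\ge0$ for all $v\in\mathcal D$. The inequality is strict for the finitely many $v$ which do not occur on $Y_a$. Therefore
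$$S_a\subset\mathcal A,\qquad \mathcal A[\sigma^{-1}]=\mathcal O(P_a)[\sigma^{-1}].$$
The last ring is the coordinate ring of the affine open set $\{\sigma\ne0\}\subset P_a$, so it is finitely generated.

For each $a$, let $\sigma$ run over a finite set of homogeneous generators of the irrelevant ideal of $S_a$. The action of $\Gamma$ on $\mathcal A$ is locally finite. So there is a finitely generated invariant subalgebra $\mathcal A_0\subset\mathcal A$ which contains all the $S_a$ and satisfies $\mathcal A_0[\sigma^{-1}]=\mathcal A[\sigma^{-1}]$ for all these $\sigma$. Put $Z=\mathrm{Spec}\,\mathcal A_0$.

The functions on $Z$ of weights $m\theta_a$, $m\ge0$, span exactly $S_a$. Hence the sets $\{\sigma\ne0\}$ cover both $Z^{\theta_a}$ and $P_a$, and the map $P_a\to Z$ is an isomorphism over each of them. Thus $Z^{\theta_a}=P_a$ and $[Z^{\theta_a}/\Gamma]=\mathcal Y_a$. $\square$

**4.2. Corollary.** *Let $G\subset SL(V)$ be any finite group. The orbifold $[V/G]$, all projective crepant resolutions of $V/G$, and the canonical orbifolds of all its other crepant models are phases of a single affine variety.*

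*Proof:* The group $G$ contains no reflections, so $[V/G]$ is the canonical orbifold of $V/G$. The singularities of $V/G$ are canonical, so it has only finitely many projective crepant models by [4]. Apply Theorem 4.1 to all of them. $\square$
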